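\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sg}{\mathsf{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Real solutions of the Quantum KdV Bethe Ansatz]{On real solutions of the Bethe Ansatz for the Quantum KdV model at every degree and momentum}
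\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We consider the solutions of the Quantum KdV Bethe Ansatz Equations whose roots are all positive. Conti and Masoero proved that every integer partition labels exactly one such solution, provided that the degree $2\alpha$ exceeds $2$ and the momentum $p$ is large enough.

We remove both restrictions. For every $\alpha>0$ and every real $p$, a partition with $H$ parts labels a solution if and only if $2p>H-\frac{1}{1+\alpha}$, and this solution is unique.

When $\alpha<1$ the kernel of the equations is negative and the counting function may fail to be monotone. In this range we prove that the linearised equations are invertible at every solution. To do so we realise any finite set of lowest roots as an exact solution of a finite Hermitian spin chain, and use the positivity of the norm of its Bethe vector.
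\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Quantum KdV model of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ2} is solved by a system of infinitely many Bethe Ansatz Equations (BAE). They involve a degree $2\alpha>0$ and a momentum $p\in\R$, and they constrain the zeroes of an entire function $Q$ of order $\frac{1+\alpha}{2\alpha}$:
\begin{equation}\label{eq:BAE}
e^{-4\pi ip}\,\frac{Q\big(xe^{-\frac{2\pi i}{1+\alpha}}\big)}{Q\big(xe^{\frac{2\pi i}{1+\alpha}}\big)}=-1\quad\text{whenever }Q(x)=0 .
\end{equation}
The same equations arise in the scaling limit of the XXZ chain, and they are obeyed by the spectral determinants of the monster potentials \cite{BLZ04}.

Conti and Masoero \cite[Theorem 1.3]{CM} classified the solutions with positive roots and finitely many holes in terms of integer partitions. Their theorem assumes that $\alpha>1$ and that $p$ exceeds a constant, depending on $\alpha$ and on the partition, which is not computed. Our main result is Theorem \ref{thm:main} below, in which
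\begin{itemize}
\item we find the exact set of momenta for which a partition labels a solution, and prove uniqueness on all of it;
\item we treat every $\alpha>0$, that is, every central charge $c=1-\frac{6\alpha^2}{1+\alpha}<1$.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item We use throughout the parameters
\[
\rho=\frac{1+\alpha}{2\alpha},\quad \theta=\frac{2\pi}{1+\alpha},\quad \phi=2\pi-\theta=\frac{\pi}{\rho},\quad q=e^{\frac{i\phi}{2}},\quad s=2p(1+\alpha).
\]
Thus $q^2=e^{-i\theta}$ and $s\theta=4\pi p$. The case $\alpha<1$ corresponds to $\phi<\pi<\theta$.
\item $[\nu]=(\nu_1\geq\dots\geq\nu_H)$ is a partition with $H\geq0$ non-zero parts, and $\nu'_j=\#\{l\,|\,\nu_l\geq j\}$.
\item $\R^+=[0,+\infty)$ and $D=x\frac{d}{dx}$. The symbol $\lesssim$ hides a constant independent of the running variables.
\item If a continuous function on $\R^+$ is positive at $0$ and never vanishes, then $\arg$ denotes its continuous argument vanishing at $0$.
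\item As in \cite{CM}, we set
\[
F(x)=\frac1\pi\arg(1-xq^2),\qquad K(x)=DF(x)=\frac{\sin\theta}{\pi}\,\frac{x}{1+x^2-2x\cos\theta}.
\]
The kernel $K$ has the sign of $\alpha-1$, and $K(x)=K(1/x)$. Moreover
\begin{gather*}
F(x)+F(1/x)=2F(1)=F(+\infty)=\frac{\alpha-1}{\alpha+1},\\
\|K\|:=\int_0^\infty|K(x)|\frac{dx}{x}=\frac{|\alpha-1|}{\alpha+1}<1 .
\end{gather*}
\end{itemize}

\subsection{The Bethe Ansatz Equations}
Let $Q$ be a real entire function of order $\rho$ with $Q(0)=1$. We say that
\begin{enumerate}
\item $Q$ is \emph{purely real} if its zeroes are simple and positive. We list them as $x_0<x_1<\dots$ and set $n(x)=\#\{j\,|\,x_j\leq x\}$.
\item $Q$ is \emph{normalised} if $n(x)\sim x^\rho$ as $x\to+\infty$. When $\alpha\leq1$ we require more precisely that $n(x)-x^\rho$ be bounded.
\end{enumerate}
For $\alpha>1$ these are the conditions of \cite{CM}. The associated function of $Q$ is
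\begin{equation}\label{eq:z}
z(x)=-2p+\frac1\pi\arg Q(xq^2),\qquad x\in\R^+,
\end{equation}
and the BAE state that the \emph{quantum numbers} $k_j=z(x_j)-\frac12$ are integers.

\begin{remark}\label{rem:integer}
If $\rho$ is an integer, that is $\alpha=1,\frac13,\frac15,\dots$, the equations \eqref{eq:BAE} need a counterterm. For instance, at $\alpha=1$ their left-hand side does not depend on $Q$. For these values only, we add $x^\rho/\rho$ to the right-hand side of \eqref{eq:z}, and we identify $Q$ with $e^{cx^\rho}Q$ for $c\in\R$. With this convention the equations for the roots depend continuously on $\alpha>0$, see Proposition \ref{prop:IBA}.
\end{remark}

\subsection{Roots and Holes}
We consider the solutions whose quantum numbers increase strictly with the roots and omit finitely many positive integers. If $\alpha>1$ the first condition is automatic, because $z$ is increasing. If $\alpha<1$ it is part of the problem we pose, and it is weaker than the monotonicity of $z$.

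The shift $p\to p+\frac12$ preserves \eqref{eq:BAE} and lowers all quantum numbers by one. We may therefore assume that $k_j=j$ for $j$ large. Then there is a unique partition $[\nu]$ such that
\begin{equation}\label{eq:type}
k_j=j-\nu'_{j+1},\qquad j\geq0,
\end{equation}
and we say that $Q$ is \emph{of type} $[\nu]$. The lowest quantum number is $k_0=-H$, and the holes above it are $\nu_l-l$ with $1\leq l\leq H$. This is the labelling of \cite{BLZ04,CM}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $p\in\R$, and let $[\nu]$ be a partition with $H$ parts. The BAE have a purely real and normalised solution of type $[\nu]$ if and only if
\begin{equation}\label{eq:threshold}
2p>H-\frac{1}{1+\alpha}.
\end{equation}
In this case the solution is unique, and its roots satisfy
\begin{equation}\label{eq:asym}
x_j^{\rho}=j+\frac12+(1+\alpha)p+o(1)\quad\text{as }j\to\infty .
\end{equation}
\end{theorem}

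The threshold depends on the partition only through $H$. For $\alpha>1$ and $p$ large, our solution is by uniqueness the one of \cite{CM}, so the large momentum expansions obtained there apply to it. We do not study such expansions for $\alpha<1$.

Non-monotone associated functions cannot be avoided. If $\alpha<1$ and $H-\frac1{1+\alpha}<2p<H-\frac12$, the solution of Theorem \ref{thm:main} has $z(x_0)<z(0)$, while $z(+\infty)=+\infty$.

\subsection{Organisation of the paper}
In Section \ref{sec:IBA} we rewrite the BAE as an integral equation which makes sense for all $\alpha>0$. Section \ref{sec:conv} collects the properties of its kernel.

In Section \ref{sec:apriori} we prove that \eqref{eq:threshold} is necessary, and that under this condition the solutions form compact families.

Sections \ref{sec:finite} and \ref{sec:nondeg} are the core of the paper. There we prove that the linearised equations are invertible at every solution.

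In Section \ref{sec:main} we deduce Theorem \ref{thm:main} by deforming $\alpha$ to $1$. Section \ref{sec:odeim} compares the result with the predictions of \cite{BLZ04}.

\subsection{Note on the literature}
The closest earlier result is that of \cite{CM}, see also the account in \cite{MMR}. We do not use it in our proofs. Avila \cite{Avila} treated the ground state for $\alpha>1$ at two values of $p$, and our short uniqueness argument for $\alpha>1$ uses the positivity and scale covariance which he exploited. The free-fermion point $\alpha=1$ was settled for every momentum by Masoero and Ruzza \cite{MR}.

The range $\alpha<1$ corresponds to the XXZ chain with $0<\Delta<1$, where the action of Yang and Yang \cite{YY} is not convex. Kozlowski \cite{Koz} studied particle-hole solutions of long chains in this range. The failure of monotonicity of $z$ is the phenomenon of special roots described in \cite{DDV}.

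We borrow several tools. The deformation to the free-fermion point and the positivity of the resolvent kernel go back to \cite{YY}. The norm formula is due to Gaudin and Korepin \cite{Kor}. The Hermitian form for complex conjugate inhomogeneities is the trigonometric version of the one of Mukhin, Tarasov and Varchenko \cite{MTV}, see also \cite{BKKL}. Partial fractions of the kind used in Section \ref{sec:nondeg} appear for finite chains in \cite{PS}. Proposition \ref{prop:nec} adapts the method of moving planes for integral equations \cite{CLO}.

\section{Integral Bethe Ansatz}\label{sec:IBA}
From now on the partition is fixed, $k_j$ is given by \eqref{eq:type}, and
\[
I_j=k_j+\frac12,\qquad \delta=I_0+2p-F(1)=2p-H+\frac1{1+\alpha}.
\]
Condition \eqref{eq:threshold} reads $\delta>0$, and it implies $s>-1$. Since $I_{j+1}\geq I_j+1$ and $F(1)<\frac12$, every set $S$ of $m\geq1$ indices satisfies
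\begin{equation}\label{eq:cluster}
\sum_{j\in S}(I_j+2p)-m^2F(1)\geq m\delta+m(m-1)\left(\tfrac12-F(1)\right)\geq m\delta .
\end{equation}

\begin{definition}
Given positive numbers $x_j$ such that $x_j^\rho-j$ is bounded, we define the bounded function $u(x)=x^\rho-n(x)$ and
\begin{equation}\label{eq:IBA}
z(x)=-2p+x^\rho-\int_0^\infty K\left(\frac xy\right)u(y)\frac{dy}{y}.
\end{equation}
We say that $(x_j)$ \emph{solves the Integral Bethe Ansatz (IBA) equation} if it is increasing and $z(x_j)=I_j$ for all $j$.
\end{definition}

To recover $Q$ we introduce, for $x\in\C\setminus\R^+$,
\[
\mc L(x)=\int_0^\infty\frac{x\,u(y)}{y(y-x)}dy,\qquad
\Lambda(x)=\begin{cases}\frac{\pi}{\sin\pi\rho}(-x)^\rho,&\rho\notin\N,\\[2pt] x^\rho\log(-x),&\rho\in\N.\end{cases}
\]
For $0<\vartheta<2\pi$ we have the Poisson integral
\begin{equation}\label{eq:poisson}
\Im\mc L(re^{i\vartheta})=\int_0^\infty\frac{r\sin\vartheta}{|y-re^{i\vartheta}|^2}\,u(y)\,dy,
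\end{equation}
whose kernel has constant sign and total mass $\pi-\vartheta$. In particular $\Im\mc L$ is bounded, and
\begin{equation}\label{eq:ImL}
\Im\mc L(y+i0)=\pi u(y),\qquad \Im\mc L(yq^2)=\pi\big(z(y)+2p-y^\rho\big).
\end{equation}
Splitting the integral at $y=1,\frac{|x|}2,2|x|$ gives
\begin{equation}\label{eq:Lbound}
|\mc L(x)|\lesssim\log\frac{|x|^2}{\dist(x,\R^+)},\qquad|x|\geq2 .
\end{equation}
Hence the mean of $|\mc L|$ over the circle $|x|=r$ is $O(\log r)$. Recall that the growth of an entire function $E$ is controlled by the circular means of $\log^+|E|$.

\begin{proposition}\label{prop:IBA}
(1) If $x_j^\rho-j$ is bounded, then $Q_0=\exp(\Lambda+\mc L)$ is a real entire function of order $\rho$ with zeroes $x_j$ and $Q_0(0)=1$. Its associated function is \eqref{eq:IBA}.\\
(2) Every solution of the IBA equation yields a purely real and normalised solution $Q_0$ of type $[\nu]$. If $\alpha\leq1$, every such solution of the BAE arises in this way.
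\end{proposition}
\begin{proof}
(1) Fix $R>0$. For $|x|<R$ we have
\[
-\int_0^R\frac{x\,n(y)}{y(y-x)}dy=\sum_{x_j<R}\log\frac{1-x/x_j}{1-x/R}.
\]
Since $\Im\Lambda(y\pm i0)=\mp\pi y^\rho$, the function $\Lambda(x)+\int_0^R\frac{xy^{\rho-1}}{y-x}dy$ has no jump across $(0,R)$. It is therefore holomorphic in $|x|<R$, and it vanishes at $0$. The part of $\mc L$ coming from $y>R$ has the same two properties. Thus $Q_0$ is entire with the stated zeroes, and its order is $\rho$ by \eqref{eq:Lbound}.

Next, $\frac1\pi\Im\Lambda(xq^2)$ equals $x^\rho$ if $\rho\notin\N$, and $(1-\frac1\rho)x^\rho$ if $\rho\in\N$. Together with \eqref{eq:ImL} and Remark \ref{rem:integer}, this identifies the associated function.

(2) The first claim follows from (1). Let $\alpha\leq1$ and let $Q$ be purely real, normalised and of type $[\nu]$. By Hadamard's theorem $Q=Q_0\exp\big(\sum_{1\leq m\leq\rho}c_mx^m\big)$ with $c_m\in\R$. The associated functions of $Q$ and $Q_0$ differ by $\frac1\pi\sum c_m\sin(m\phi)x^m$. Both equal $j+O(1)$ at $x_j$, so this polynomial vanishes. Since $\sin(m\phi)>0$ for $1\leq m<\rho$, we get $c_m=0$ for $m<\rho$.
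\end{proof}

\section{The convolution operator}\label{sec:conv}
We first describe the resolvent for $\alpha<1$, in the variable $t=\log x$.

\begin{lemma}\label{lem:resolvent}
Let $\alpha<1$ and $\sk(t)=-K(e^t)>0$. Then $\sk$ is positive definite, and there is a function $\sg$ with $\sk=\sg+\sg*\sk$ such that\\
(1) $\sg$ is even, positive and decreasing on $\R^+$, and $\int\sg<\frac12$;\\
(2) $|\sg'|\leq\rho\,\sg$, and $\int\sg(t)e^{a|t|}dt<\infty$ for some $a\in(1,\rho)$.
\end{lemma}
\begin{proof}
The Fourier transform of $\sk$ is $\hat\sk(\xi)=\frac{\sinh(\pi-\phi)\xi}{\sinh\pi\xi}>0$. Hence
\[
\hat\sg(\xi)=\frac{\hat\sk(\xi)}{1+\hat\sk(\xi)}=\frac{1}{2\cosh\frac{\phi\xi}2}\cdot\frac{\sinh\frac{(\theta-\phi)\xi}2}{\sinh\frac{\theta\xi}2},\qquad \hat\sg(0)=\frac{\pi-\phi}{2\pi-\phi}<\frac12 .
\]
So $\sg$ is the convolution of the two functions
\[
\frac{1}{2\phi\cosh\rho t}\qquad\text{and}\qquad\frac1\theta\,\frac{\sin(\pi\phi/\theta)}{\cosh(1+\alpha)t-\cos(\pi\phi/\theta)} .
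\]
Both are even, positive and decreasing on $\R^+$, and convolution preserves this class. The bound on $\sg'$ is inherited from the first factor. Any $1<a<\min(\rho,1+\alpha)$ works in (2).
\end{proof}

Now let $\alpha>0$ be arbitrary. We use $w_j=x_j^\rho$ as unknowns. They range over
\[
\mc O=\{w\,|\,w_j>0\text{ for all }j,\ (w_j-j)\in\ell^\infty\},
\]
a convex open subset of an affine Banach space. We define $\Phi:\mc O\to\ell^\infty$ by $\Phi_j(w)=z(x_j)-I_j$, with $z$ as in \eqref{eq:IBA}. Explicitly,
\begin{equation}\label{eq:Phi}
\Phi_j(w)=w_j-I_j-2p-(\mc K*U)(\log w_j),
\end{equation}
where $\mc K(\tau)=\rho^{-1}K(e^{\tau/\rho})$ and $U(\tau)=e^\tau-\#\{l\,|\,w_l\leq e^\tau\}$.

\begin{lemma}\label{lem:Phi}
(1) $\Phi$ is of class $C^1$, and $\Phi,\Phi'$ are jointly continuous in $(w,\alpha,p)$.\\
(2) For $w,\tilde w\in\mc O$ we have $\Phi(w)-\Phi(\tilde w)=(\Id-A)(w-\tilde w)$, where the matrix $A$ satisfies
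\[
\limsup_{j\to\infty}\sum_l|A_{jl}|\leq\|K\|,\qquad\lim_{j\to\infty}A_{jl}=0\ \text{ for each }l .
\]
This holds uniformly when $\alpha$ stays in a compact set and $w,\tilde w$ stay bounded, with components bounded away from $0$.\\
(3) $\Phi'(w)$ is a Fredholm operator of index zero.\\
(4) Every zero of $\Phi$ satisfies \eqref{eq:asym}.
\end{lemma}
\begin{proof}
(1,2) The function $\mc K$ and its derivatives depend continuously on $\alpha$ and decay exponentially, locally uniformly in $\alpha$. Differentiating \eqref{eq:Phi} we find $\Phi'(w)=\Id-A(w)$, with
\[
A_{jl}(w)=\frac{\mc K(\log w_j-\log w_l)}{w_l}+\mathbf 1_{j=l}\,\frac{(\mc K'*U)(\log w_j)}{w_j}.
\]
The last term is $O(1/j)$. Since $U$ is bounded, the measure with mass $1/w_l$ at each point $\log w_l$ gives to an interval $[\tau,\tau']$ the mass $\tau'-\tau+O(e^{-\tau})$. Hence the row sums of $|A(w)|$ are bounded and converge to $\int|\mc K|=\|K\|$. The second derivatives of $\Phi_j$ are summable in the same way, uniformly in $j$, which gives (1). Averaging $A(\cdot)$ over the segment from $\tilde w$ to $w$ gives (2).

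(3) Apart from finitely many rows, $A(w)$ has norm less than $1$.

(4) Choose $\tilde w\in\mc O$ with $\tilde w_j=j+\frac{1+s}2$ for $j$ large. For $\tau$ large, the corresponding $U-\frac s2$ is a periodic function of $e^\tau$ with zero mean. Thus $\mc K*U\to\frac s2\cdot\frac{\alpha-1}{\alpha+1}=\frac s2-2p$, that is $\Phi_j(\tilde w)\to0$. If $\Phi(w)=0$, then (2) gives $\limsup|w_j-\tilde w_j|\leq\|K\|\limsup|w_j-\tilde w_j|$, so $w_j-\tilde w_j\to0$.
\end{proof}

With respect to the variables $t_j=\log x_j$, the derivative of $\Phi$ is the symmetric \emph{Gaudin matrix}
\begin{equation}\label{eq:Gaudin}
G_{jl}=\mathbf 1_{j=l}\,Dz(x_j)-K(x_j/x_l).
\end{equation}
By Lemma \ref{lem:Phi}(3), $\Phi'(w)$ is invertible as soon as $Gv=0$ has no non-zero solution with $v_j=O(1/j)$.

\section{A-priori estimates}\label{sec:apriori}
\subsection{Necessity of the threshold}
At $\alpha=1$ the IBA equation reads $x_j=I_j+2p$, and $x_0=\delta$. The case $\alpha>1$ is also elementary.

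\begin{proposition}\label{prop:alpha>1}
Let $\alpha>1$. There is at most one purely real and normalised solution of type $[\nu]$. If it exists, then $\delta>0$.
\end{proposition}
\begin{proof}
Since $\rho<1$, we have $Q=\prod(1-x/x_l)$, so that
\begin{equation}\label{eq:sum}
z(x)=-2p+\sum_lF(x/x_l),
\end{equation}
with $F$ positive and strictly increasing. Hence $I_0=z(x_0)>-2p+F(1)$.

If $(x_j)$ and $(\tilde x_j)$ are the roots of two different solutions, then $x_j/\tilde x_j\to1$. After exchanging them if necessary, this ratio attains a maximum greater than $1$ at some index $j$. Then $x_j/x_l\geq\tilde x_j/\tilde x_l$ for all $l$, strictly for $l$ large. By \eqref{eq:sum} this gives $I_j>I_j$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\alpha<1$ and the IBA equation has a solution, then $\delta>0$.
\end{proposition}
\begin{proof}
We regard all functions as functions of $t=\log x$, and set $t_{-1}=-\infty$. Let $n_j=n-\mathbf 1_{t\geq t_j}$ count the roots other than $x_j$, and define
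\[
\omega_j(t)=z(t)-I_j+F(1)-F(e^{t-t_j})-\big(n_j(t)-j\big).
\]
These functions are uniformly bounded, $\omega_j(t_j)=0$, and $\omega_0(-\infty)=-\delta$. By \eqref{eq:IBA}, $\omega_j$ equals $u_j+\sk*u_j$ up to a constant, where $u_j=e^{\rho t}-n_j$. Therefore
\begin{equation}\label{eq:omega}\tag{a}
\omega_j-\sg*\omega_j=e^{\rho t}+\text{const}\qquad\text{on }(t_{j-1},t_{j+1}).
\end{equation}

(1) Let $m\geq0$ be the least number such that, for all $j$, we have $\omega_j\geq-m$ on $(t_j,t_{j+1})$ and $\omega_j\leq m$ on $(t_{j-1},t_j)$. If $l>j$ and $t\in(t_l,t_{l+1})$, then
\[
\omega_j-\omega_l=(I_l-I_j)-(l-j)+F(e^{t-t_l})-F(e^{t-t_j})\geq0,
\]
because $F$ is decreasing. If $l<j$ and $t\in(t_{l-1},t_l)$, the same expression is $\leq0$. Hence
\begin{equation}\label{eq:sides}\tag{b}
\omega_j\geq-m\ \text{ a.e. on }(t_j,+\infty),\qquad\omega_j\leq m\ \text{ a.e. on }(-\infty,t_j).
\end{equation}

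(2) Fix $j$ and $t^*\in(t_{j-1},t_{j+1})$ with $t^*\neq t_j$. Let $c=\frac12(t^*+t_j)$, $b=\frac12|t^*-t_j|$ and $\Theta(r)=\omega_j(c+r)-\omega_j(c-r)$. By \eqref{eq:sides}, $\Theta\geq-2m$ a.e. on $(b,+\infty)$. By \eqref{eq:omega}, for $0<r\leq b$,
\begin{equation}\label{eq:reflect}\tag{c}
\Theta(r)=2e^{\rho c}\sinh\rho r+\int_0^\infty\big[\sg(r-r')-\sg(r+r')\big]\Theta(r')\,dr' .
\end{equation}
By Lemma \ref{lem:resolvent} the kernel in \eqref{eq:reflect} is non-negative. Its total mass is at most $\frac12$, and its mass on $r'>b$ is at most $\frac14$. So $\mu=\sup_{(0,b]}\max(-\Theta,0)$ satisfies $\mu\leq\max\left(\frac\mu2,\frac\mu4+\frac m2\right)$, whence $\mu\leq\frac23m$.

Now $\Theta(b)$ equals $\omega_j(t^*)$ if $t^*>t_j$, and $-\omega_j(t^*)$ otherwise. Since $j$ and $t^*$ are arbitrary, we obtain $m\leq\frac23m$, that is $m=0$.

(3) It follows that $\Theta\geq0$, and then \eqref{eq:reflect} gives $\Theta>0$ on $(0,b]$. Take $j=0$. Any two points $t<t'\leq t_0$ are of the form $c\mp r$ with $r\leq b$, for $t^*=t+t'-t_0$. So $\omega_0$ is strictly increasing on $(-\infty,t_0]$, and $-\delta=\omega_0(-\infty)<\omega_0(t_0)=0$.
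\end{proof}

\subsection{Compactness}
\begin{proposition}\label{prop:compact}
Consider solutions $w^{(i)}$ of the IBA equation whose parameters converge to a pair $(\alpha,p)$ with $\alpha>0$ and $\delta>0$. Then a subsequence converges, in the norm of $\ell^\infty$, to a solution with parameters $(\alpha,p)$.
\end{proposition}
\begin{proof}
By \eqref{eq:Phi}, any solution satisfies
\[
|w_j-j|\leq2|p|+H+\tfrac12+\|K\|\,\|U\|_\infty,\qquad\|U\|_\infty\leq1+\sup_j|w_j-j| .
\]
Since $\|K\|<1$, the sequence $w^{(i)}$ is bounded. We may assume that it converges componentwise to a non-decreasing sequence $w$.

Suppose that $w_j=0$ exactly for $j<m$, with $m\geq1$. For each solution in the sequence, we write \eqref{eq:IBA} as
\[
z(x)=-2p+\sum_{l<m}F\Big(\frac x{x_l}\Big)+x^\rho-\int_0^\infty K\Big(\frac xy\Big)\big(y^\rho-\#\{l\geq m\,|\,x_l\leq y\}\big)\frac{dy}{y}.
\]
The last bracket is uniformly bounded, and it equals $y^\rho$ on a fixed neighbourhood of $0$. So the last two terms tend to $0$ with $x$, uniformly along the sequence. We sum the equations $z(x_j)=I_j$ over $j<m$ and use $F(x)+F(1/x)=2F(1)$. In the limit we get $\sum_{j<m}(I_j+2p)=m^2F(1)$, which contradicts \eqref{eq:cluster}.

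Thus $w\in\mc O$, and $\Phi(w)=0$ by dominated convergence. The $w_j$ are distinct because the $I_j$ are. Finally, Lemma \ref{lem:Phi}(1,2) gives $J$ and $c<1$ such that
\[
\sup_{j\geq J}|w^{(i)}_j-w_j|\leq c\,\|w^{(i)}-w\|_\infty+o(1).
\]
Since the first $J$ components converge, the convergence holds in norm.
\end{proof}

\section{Finite Hermitian chains}\label{sec:finite}
In this section $\alpha<1$. We call a real polynomial $\varphi$ \emph{admissible} if $\varphi(0)>0$ and all its zeroes lie in the open sector $|\arg x|<\phi/2$. Given $M$ positive numbers $x_j=e^{t_j}$, $0\leq j<M$, we set $\Pi(x)=\prod_{j<M}(1-x/x_j)$ and
\begin{equation}\label{eq:zphi}
z_\varphi(x)=-2p-\frac1\pi\arg\varphi(xq)+\sum_{l<M}F(x/x_l).
\end{equation}
The \emph{finite BAE} are the equations $z_\varphi(x_j)=I_j$ for $j<M$. Their solutions have distinct components, because the $I_j$ are distinct. Their Jacobian matrix with respect to $(t_j)$ is
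\[
G^\varphi_{jl}=\mathbf 1_{j=l}\,Dz_\varphi(x_j)-K(x_j/x_l).
\]

We need one result from the algebraic Bethe Ansatz. Let $\gamma=\phi/2\in(0,\frac\pi2)$ and $\mu_1,\dots,\mu_L\in\C$. On $(\C^2)^{\otimes L}$ consider
\[
\mathsf L_b(\lambda)=\begin{pmatrix}\sinh(\lambda-\mu_b+\frac{i\gamma}2\sigma_b^z)&i\sin\gamma\;\sigma_b^-\\ i\sin\gamma\;\sigma_b^+&\sinh(\lambda-\mu_b-\frac{i\gamma}2\sigma_b^z)\end{pmatrix}.
\]
Let $B(\lambda)$ and $C(\lambda)$ be the upper right and lower left entries of $\mathsf L_1\cdots\mathsf L_L$, and let $\Omega$ be the unit vector with all spins up. Put $a(\lambda)=\prod_b\sinh(\lambda-\mu_b+\frac{i\gamma}2)$, $d(\lambda)=\prod_b\sinh(\lambda-\mu_b-\frac{i\gamma}2)$ and
\[
Y_j=\frac{a(\lambda_j)}{d(\lambda_j)}\prod_{l\neq j}\frac{\sinh(\lambda_j-\lambda_l-i\gamma)}{\sinh(\lambda_j-\lambda_l+i\gamma)}.
\]
Suppose that $\lambda_0,\dots,\lambda_{M-1}$ are real and distinct, that $a(\lambda_j)d(\lambda_j)\neq0$, and that all the $Y_j$ take the same value. The Gaudin--Korepin formula (\cite{Kor}, see also \cite[Section 3]{KMT}) states that\footnote{The common value of the $Y_j$ can be made equal to $1$ by multiplying the monodromy matrix by a constant diagonal matrix. This rescales both sides of the formula by the same factor.}
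\begin{multline}\label{eq:Korepin}
\Big\langle\Omega,\prod_jC(\lambda_j)\prod_jB(\lambda_j)\,\Omega\Big\rangle=(i\sin\gamma)^M\prod_ja(\lambda_j)d(\lambda_j)\\
\times\prod_{j\neq l}\frac{\sinh(\lambda_j-\lambda_l+i\gamma)}{\sinh(\lambda_j-\lambda_l)}\;\det\left(-\frac{\partial\log Y_j}{\partial\lambda_l}\right).
\end{multline}

\begin{lemma}\label{lem:det}
Let $\varphi$ be admissible of degree $L\geq4M$. Then $\det G^\varphi>0$ at every solution of the finite BAE.
\end{lemma}
\begin{proof}
(1) We first prove that $\det G^\varphi\geq0$. Write the zeroes of $\varphi$ as $e^{2\mu_b}$ with $|\Im\mu_b|<\gamma/2$, placing the two members of each non-real conjugate pair on adjacent sites. Let $\lambda_j=t_j/2$. Then $Y_j$ is a constant multiple of $e^{-2\pi iz_\varphi(x_j)}$, so \eqref{eq:Korepin} applies and the matrix in it is $4\pi iG^\varphi$. We have $a(\lambda_j)d(\lambda_j)=|a(\lambda_j)|^2>0$, and the product over $j\neq l$ is positive. So the right-hand side of \eqref{eq:Korepin} is a positive multiple of $(-1)^M\det G^\varphi$.

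For real $\lambda$, taking the adjoint of each entry of $\mathsf L_b$ amounts to replacing $\mu_b$ by $\bar\mu_b$ and conjugating the $2\times2$ matrix by $\sigma^y$. Hence $B(\lambda;\mu)^\dagger=-C(\lambda;\bar\mu)$. The passage from $\mu$ to $\bar\mu$ exchanges the members of each conjugate pair. By the Yang--Baxter equation, this exchange is intertwined by the following matrix on the two sites:
\[
-i\check R(i\eta)=\begin{pmatrix}\sin(\gamma+\eta)&&&\\&\sin\gamma&\sin\eta&\\&\sin\eta&\sin\gamma&\\&&&\sin(\gamma+\eta)\end{pmatrix},\qquad i\eta=\mu_{b+1}-\mu_b .
\]
It is positive definite, since $|\eta|<\gamma<\frac\pi2$. The product $\mc H$ of these matrices over all pairs is positive definite, has $\Omega$ as an eigenvector, and satisfies $B(\lambda)^\dagger\mc H=-\mc HC(\lambda)$. Therefore, for $\Psi=\prod_jB(\lambda_j)\Omega$, the number $\langle\Psi,\mc H\Psi\rangle\geq0$ is a positive multiple of $(-1)^M$ times the left-hand side of \eqref{eq:Korepin}. This proves the claim.

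(2) Replace $\varphi$ by $\varphi+\Pi(xq)\Pi(x/q)P(x)$, with $P$ a small real polynomial of degree less than $2M$. The new polynomial is admissible, and it takes the same values at the points $x_jq$. So the same $x_j$ solve its finite BAE. The matrix $G^\varphi$ changes only on the diagonal, by the amounts
\[
-\frac1\pi\Im\frac{x_j\Pi'(x_j)\,\Pi(x_jq^2)\,P(x_jq)}{\varphi(x_jq)} .
\]
By interpolation at the $2M$ points $x_jq^{\pm1}$, these are arbitrary small real numbers. Thus $\det(G^\varphi+\operatorname{diag}\epsilon)\geq0$ for all small $\epsilon\in\R^M$. This polynomial in $\epsilon$ is affine in each variable, hence harmonic, and it is not identically zero. By the minimum principle it is positive at $\epsilon=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\delta>0$ and let $\varphi$ be admissible of degree $L\geq2M-1$. Then $G^\varphi$ is positive semi-definite at every solution of the finite BAE.
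\end{proposition}
\begin{proof}
(1) Add to $\varphi$ the term $\epsilon x^{L+1-2M}\Pi(xq)\Pi(x/q)$. For small $\epsilon$ of the appropriate sign the new zero is large and positive, so the polynomial remains admissible. The solution persists and $G^\varphi$ changes by $O(\epsilon)$. It therefore suffices to prove the statement for all $L$ larger than a constant depending on $M,\alpha,p$ and $[\nu]$.

(2) The vector field $V_j(t)=z_\varphi(x_j)-I_j$ on $\R^M$ has a symmetric Jacobian, so it is the gradient of a function $\mc Y$. Since $\arg\varphi(xq)\to-L\theta/2$ as $x\to+\infty$, we have $t\cdot V(t)=E(t)+O(1)$, where
\[
E(t)=\frac{L\theta}{2\pi}\sum_j\max(t_j,0)+\sum_j\big(MF(1)-I_j-2p\big)t_j+F(1)\sum_{j<l}|t_j-t_l| .
\]
The function $E$ is linear on each cone defined by an ordering of $0,t_0,\dots,t_{M-1}$. These cones are spanned by vectors $\pm\mathbf 1_S$, with $S$ a non-empty set of indices. The value $E(-\mathbf 1_S)$ is the left-hand side of \eqref{eq:cluster}, so it is positive. Also $E(\mathbf 1_S)>0$ for $L$ large.

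Hence $V$ points outwards on large spheres. It has degree one, and $\mc Y$ attains its minimum at a zero of $V$. By Lemma \ref{lem:det} each zero has index $+1$. So $V$ has exactly one zero, which minimises $\mc Y$, and the Hessian $G^\varphi$ is positive semi-definite there.
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}
In this section we prove the following result.

\begin{theorem}\label{thm:nondeg}
Let $\alpha>0$ and $\delta>0$. Then $\Phi'(w)$ is invertible at every solution $w$ of the IBA equation.
\end{theorem}

Until Section \ref{sec:kernel} we assume $\alpha<1$ and $\delta>0$, and we fix a solution. Recall that $s>-1$.

\subsection{A partial fraction expansion}
With $Q_0$ as in Proposition \ref{prop:IBA}, we define
\[
W(x)=\frac{e^{-cx^\rho}}{Q_0(xq)\,Q_0(x/q)},\qquad c=\begin{cases}0,&\rho\notin\N,\\ \phi,&\rho\in\N.\end{cases}
\]
This is a real meromorphic function without zeroes, with $W(0)=1$ and simple poles at $x_jq^{\pm1}$. Evaluating $\Lambda(xq)+\Lambda(x/q)$, we find
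\begin{equation}\label{eq:W}
W(x)=e^{-\mc L(xq)-\mc L(x/q)}\times\begin{cases}1,&\phi/2<|\arg x|\leq\pi,\\ e^{-2\pi x^\rho},&|\arg x|<\phi/2.\end{cases}
\end{equation}
For $y>0$ we set $\mc B(y)=e^{2\pi ip}W(yq)$ and $\mc T(y)=\Re\mc B(y)$. By \eqref{eq:ImL},
\begin{equation}\label{eq:B}
\mc B=|\mc B|\,e^{i\pi(n-z)}.
\end{equation}
Since $z(x_j)=I_j$, it follows that $(1-y/x_j)\mc B(y)$ is a positive function times $-i(-1)^{j-k_j}e^{-i\pi(z(y)-I_j)}$ near $x_j$. Therefore $\mc T$ is regular at $x_j$, and
\begin{equation}\label{eq:res}
\mc B(y)=\frac{-i\,r_j}{1-y/x_j}+O(1),\qquad\mc T(x_j)=\pi r_j\,Dz(x_j),
\end{equation}
where $r_j$ is real and has the sign of $(-1)^{j-k_j}$.

For an integer $m\geq0$ we introduce the real rational functions
\[
\kappa_{j,m}(x)=\frac1i\left[e^{-2\pi ip}g_m\Big(\frac{x}{qx_j}\Big)-e^{2\pi ip}g_m\Big(\frac{xq}{x_j}\Big)\right],\qquad g_m(\tau)=\frac{\tau^m}{1-\tau}.
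\]
By \eqref{eq:res}, $r_j\kappa_{j,m}$ has the same polar parts as $W$ at $x_jq^{\pm1}$. Moreover, $\Re\big[e^{2\pi ip}\kappa_{j,m}(yq)\big]=h_m(y/x_j)$, where
\begin{equation}\label{eq:h}
h_m(\tau)=\tau^m\,\frac{\tau\sin\big((s-m+1)\theta\big)-\sin\big((s-m)\theta\big)}{|1-\tau q^2|^2}.
\end{equation}

\begin{lemma}\label{lem:W}
(1) For $y$ large and different from the roots, $|n(y)-z(y)|<\frac12$.\\
(2) $\mc T(y)=y^{s+o(1)}$ as $y\to+\infty$, and $r_j=j^{-1}x_j^{s+o(1)}$ as $j\to\infty$. In particular $\sum r_jx_j^{-b}$ converges if $b>s$, and diverges to $+\infty$ if $b<s$.\\
(3) Let $m=\lfloor s\rfloor+1$. There is a real polynomial $P$ of degree less than $m$, with $P=0$ if $m=0$, such that
\begin{equation}\label{eq:pf}
W=P+\sum_jr_j\kappa_{j,m}.
\end{equation}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:IBA}, $z$ is holomorphic in $t=\log x$ on the strip $|\Im t|\leq\phi/4$, where $z-e^{\rho t}$ is bounded together with its derivatives. Hence $\Re\partial_tz>0$ there when $\Re t$ is large. On the real axis $z$ is thus eventually increasing, and $z(x_j)=j+\frac12$ for $j$ large. This gives (1).

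(2) By (1), \eqref{eq:B} and \eqref{eq:res}, $\mc T(y)>0$ for $y$ large. Also by \eqref{eq:B}, $2\mc T=\mc B\,(1+e^{2\pi iz})$. This formula continues $\mc T$ to the half-strip $0<\Im t\leq\phi/4$, $\Re t$ large, where $\Im z>0$. There $\mc T$ has no zeroes, and
\[
\arg\mc T=2\pi p-\Im\mc L(x)-\Im\mc L(xq^2)+\arg(1+e^{2\pi iz})
\]
is a bounded harmonic function. By (1) and \eqref{eq:ImL} it vanishes on the real axis.

By \eqref{eq:asym}, which holds by Lemma \ref{lem:Phi}(4), $u(r\,\cdot)$ tends to the constant $s/2$ in the weak-$*$ sense as $r\to+\infty$. So \eqref{eq:poisson} gives $\Im\mc L(re^{i\vartheta})\to(\pi-\vartheta)s/2$. On the upper edge of the half-strip $e^{2\pi iz}\to0$, and therefore $\arg\mc T-s\Im t\to0$. This bounded harmonic function then tends to $0$ uniformly in the half-strip. By reflection, so does its gradient on the real axis. The Cauchy--Riemann equations yield $D\log\mc T\to s$. The statement on $r_j$ follows from \eqref{eq:res} and $Dz(x_j)\sim\rho j$.

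(3) Take $b\in(s,m)$ and let $\Gamma$ be the union of the rays $q^{\pm1}\R^+$. Then $|\kappa_{j,m}(x)|\lesssim|x/x_j|^b\,|x|/\dist(x,\Gamma)$. By (2) the series in \eqref{eq:pf} converges, so $P:=W-\sum r_j\kappa_{j,m}$ is entire. By \eqref{eq:Lbound} and \eqref{eq:W}, the circular means of $\log^+|P|$ are $O(\log r)$. Thus $P$ is a polynomial.

Finally, the weak convergence of $u$ gives $\mc L(-rq^{\pm1})=-\frac s2\log r+o(\log r)$, so $W(-r)=r^{s+o(1)}$. Hence $P(-r)=O(r^b)$, and $\deg P<m$.
\end{proof}

\subsection{Truncation to a finite chain}
Truncating \eqref{eq:pf} leaves the remaining residues unchanged. It therefore produces an \emph{exact} solution of a finite chain. We show that this chain can be made admissible, and that it stays so when two residues are slightly changed.

\begin{proposition}\label{prop:trunc}
Fix two indices, and let $\eta=(\eta_a)$ be a real sequence supported on them. Set
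\[
\mc T^\eta(y)=\mc T(y)+\sum_b\eta_br_bh_0\Big(\frac y{x_b}\Big),\qquad
G^\eta_{ab}=\mathbf 1_{a=b}\,\frac{\mc T^\eta(x_a)}{\pi r_a(1+\eta_a)}-K\Big(\frac{x_a}{x_b}\Big).
\]
If $\eta$ is small enough, then $G^\eta$ is positive semi-definite on finitely supported vectors.
\end{proposition}
\begin{proof}
Let $m=\lfloor s\rfloor+1$ and $\sigma=s-\lfloor s\rfloor$. For $M$ large we define
\[
W_M=P+\sum_{j<M}r_j\kappa_{j,m}+\epsilon_M(-x)^m,\qquad\mc T_M(y)=\Re\big[e^{2\pi ip}W_M(yq)\big].
\]

(1) We choose $\epsilon_M\to0$ in such a way that
\begin{equation}\label{eq:lower}\tag{a}
\mc T_M(y)\geq c/y\quad\text{for }y\geq X,
\end{equation}
with $c,X>0$ independent of $M$, and
\begin{equation}\label{eq:degree}\tag{b}
W_M(x)=O(|x|^{d_0})\ \text{ as }x\to\infty,\qquad\text{with }-1\leq d_0<s+\pi/\theta .
\end{equation}
Note that $\mc T$ itself satisfies \eqref{eq:lower}, because $s>-1$.

(1i) Suppose $\sigma>1-\pi/\theta$. Then $\Re\big[e^{2\pi ip}(-yq)^m\big]=y^m\cos\frac{(1-\sigma)\theta}2$, and the cosine is positive. Since $|h_m(\tau)|\lesssim\tau^m$, we can take for $\epsilon_M$ a fixed large multiple of $\sum_{j\geq M}r_jx_j^{-m}$ and obtain $\mc T_M\geq\mc T$. Here $d_0=m$.

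(1ii) Suppose $\sigma\leq1-\pi/\theta$. We take $\epsilon_M=0$ and $d_0=m-1$. In \eqref{eq:h} we now have $\sin\sigma\theta\geq0$ and $\sin(\sigma-1)\theta\geq0$. If $\sigma=0$, then $h_m\leq0$ and $\mc T_M\geq\mc T$.

If $\sigma>0$, there is $\tau_*\geq0$ such that $h_m\leq0$ on $(0,\tau_*]$ and $h_m\geq0$ on $(\tau_*,\infty)$. For $y\leq\tau_*x_M$ all the discarded terms are non-positive, so $\mc T_M(y)\geq\mc T(y)$. For $y>\tau_*x_M$ we have $h_m(y/x_j)\geq0$ for all $j<M$. Hence, for any large $J\leq M$,
\[
\mc T_M(y)\geq\Re\big[e^{2\pi ip}P(yq)\big]+\sum_{j<J}r_jh_m(y/x_j).
\]
Divided by $y^{m-1}$, the right-hand side tends to $c_P+\sin(\sigma\theta)\sum_{j<J}r_jx_j^{1-m}$ as $y\to+\infty$, where $c_P$ depends only on $P$. Since $m-1<s$, Lemma \ref{lem:W}(2) lets us fix $J$ so that this limit exceeds $1$. Thus $\mc T_M\geq\min(\mc T,y^{m-1})$ for $y$ large, uniformly in $M$. This proves \eqref{eq:lower}.

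(2) Enlarge $X$ so that it is not a root, and so that beyond it Lemma \ref{lem:W}(1) holds and $k_j=j$. Define
\[
\widetilde W=W_M+\sum_b\eta_br_b\kappa_{b,0},\qquad\widetilde{\mc B}(y)=e^{2\pi ip}\widetilde W(yq),\qquad\varphi(x)=\widetilde W(x)\,\Pi(xq)\,\Pi(x/q).
\]
Then $\varphi$ is a real polynomial of degree $2M+d$, with $d\leq d_0$. The function $W_M-W$ tends to $0$ locally uniformly, and $h_0(\tau)=O(1/\tau)$ at infinity. So for all small $\eta$ and all large $M$ the following holds:
\begin{itemize}
\item on $[0,X]$, the ratio $\widetilde{\mc B}/\mc B$ is continuous and as close to $1$ as we wish, and it equals $1+\eta_a$ at each root $x_a$;
\item on $[X,+\infty)$, we have $\Re\widetilde{\mc B}>0$, by \eqref{eq:lower}.
\end{itemize}
In particular $\varphi(0)>0$ and $\varphi$ has no zeroes on $\Gamma$. So \eqref{eq:zphi} makes sense, and by the definition of $\varphi$,
\begin{equation}\label{eq:Btilde}\tag{c}
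\widetilde{\mc B}=|\widetilde{\mc B}|\,e^{i\pi f},\qquad f=\min(n,M)-z_\varphi .
\end{equation}

Comparing with \eqref{eq:B} on $[0,X]$, we obtain $z_\varphi(x_a)=I_a$ for $x_a<X$, and $|f(X)|<\frac12$. Beyond $X$, the function $f$ cannot reach $\pm\frac12$ between consecutive poles, because $\Re\widetilde{\mc B}>0$. At such a pole $x_a$ the coefficient $r_a(1+\eta_a)$ is positive. So $f$ tends to $-\frac12$ from the left, and then jumps to $\frac12$. By induction $z_\varphi(x_a)=a+\frac12=I_a$ for all the remaining $a<M$, and
\begin{equation}\label{eq:end}\tag{d}
|M-z_\varphi(+\infty)|\leq\tfrac12 .
\end{equation}

(3) Let $Z$ be the number of zeroes of $\varphi$ with $|\arg x|>\phi/2$. We follow the argument of each linear factor along $q\R^+$, grouping conjugate zeroes. This shows that $\arg\varphi(yq)\to-(2M+d)\frac\theta2+\pi Z$. Since $F(+\infty)=1-\theta/\pi$, we get
\[
z_\varphi(+\infty)-M=(d-s)\frac\theta{2\pi}-Z .
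\]
By \eqref{eq:degree} and \eqref{eq:end}, $Z\leq\frac12+(d_0-s)\frac\theta{2\pi}<1$. So $Z=0$ and $\varphi$ is admissible. Using \eqref{eq:end} once more, $d\geq s-\pi/\theta>-2$, that is $\deg\varphi\geq2M-1$.

(4) By Proposition \ref{prop:finite}, $G^\varphi$ is positive semi-definite. Arguing from \eqref{eq:Btilde} as we did for \eqref{eq:res}, we have $\Re\widetilde{\mc B}(x_a)=\pi r_a(1+\eta_a)Dz_\varphi(x_a)$. Hence each entry of $G^\varphi$ converges to the corresponding entry of $G^\eta$ as $M\to\infty$.
\end{proof}

\subsection{The kernel of the Gaudin matrix}\label{sec:kernel}
\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Let $Gv=0$ with $v_j=O(1/j)$. We must show that $v=0$.

If $\alpha=1$, then $\Phi'=\Id$. If $\alpha>1$, by \eqref{eq:sum} the equation reads $\sum_lK(x_j/x_l)(v_j-v_l)=0$, with $K>0$. At an index where $|v_j|$ is maximal, this forces $v$ to be constant, hence zero. From now on $\alpha<1$.

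(1) We first show that $v$ decays faster. The function $\psi(t)=\sum_lv_l\,\sk(t-t_l)$ and its derivative are bounded. The equation $Gv=0$ says that $\psi(t_j)=-Dz(x_j)v_j$, and Lemma \ref{lem:resolvent} gives
\[
\psi(t)=\sum_lv_l\,\sg(t-t_l)+\int\sg(t-t')\psi(t')\,dt' .
\]
For $l$ large, let $J_l\ni t_l$ be the interval on which $l\leq z\leq l+1$. Its length is $1/Dz(x_l)+O(l^{-2})$. Using $|\sg'|\leq\rho\,\sg$, we obtain
\[
\Big|v_l\,\sg(t-t_l)+\int_{J_l}\sg(t-t')\psi(t')\,dt'\Big|\lesssim l^{-2}\sg(t-t_l)\lesssim\int_{J_l}\sg(t-t')e^{-\rho t'}dt' .
\]
We sum over $l$, and bound trivially the finitely many remaining terms and the remaining half-line. With $a>1$ as in Lemma \ref{lem:resolvent}(2), we get
\[
|\psi(t)|\lesssim\int\sg(t-t')\min(1,e^{-\rho t'})\,dt'\lesssim e^{-at}.
\]
Thus $v_j=O(j^{-1}x_j^{-a})$, so that $\sum|v_j|$ and $\sum jv_j^2$ converge. By \eqref{eq:res} and Lemma \ref{lem:W}(2),
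\begin{equation}\label{eq:decay}\tag{a}
\tilde v_j:=\frac{v_j}{r_j}=-\frac{\pi\psi(t_j)}{\mc T(x_j)}=O\big(x_j^{-a-s+o(1)}\big)\quad\text{as }j\to\infty .
\end{equation}

(2) Fix $l\neq j$, and apply Proposition \ref{prop:trunc} to these two indices. By absolute convergence, the quadratic form of $G^\eta$ is non-negative on the vector with components $(1+\eta_b)v_b$. Its value there is
\[
\sum_b\frac{(1+\eta_b)v_b^2}{\pi r_b}\,\mc T^\eta(x_b)-\sum_{b,b'}K\Big(\frac{x_b}{x_{b'}}\Big)(1+\eta_b)(1+\eta_{b'})v_bv_{b'} .
\]
This is a polynomial of degree at most two in $(\eta_l,\eta_j)$. It is non-negative near $0$, and it vanishes at $0$ because $G^0=G$. So its quadratic part is positive semi-definite.

In the variables $r_l\eta_l$ and $r_j\eta_j$, this quadratic part has the diagonal entries $c_0\tilde v_l^2$ and $c_0\tilde v_j^2$, where $c_0=h_0(1)/\pi-K(1)$. Its off-diagonal entry is
\[
\frac1{2\pi}\Big[\tilde v_l^2\,h_0\Big(\frac{x_l}{x_j}\Big)+\tilde v_j^2\,h_0\Big(\frac{x_j}{x_l}\Big)\Big]-K\Big(\frac{x_l}{x_j}\Big)\tilde v_l\tilde v_j ,
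\]
which is therefore at most $|c_0\tilde v_l\tilde v_j|$ in modulus. Since $h_0$ and $K$ are bounded, we conclude that
\begin{equation}\label{eq:key}\tag{b}
\tilde v_l^2\,|h_0(x_l/x_j)|\lesssim|\tilde v_l\tilde v_j|+\tilde v_j^2 ,
\end{equation}
with a constant independent of $j$.

(3) Keep $l$ fixed and let $j\to\infty$. There are three cases.

If $\sin s\theta\neq0$, then $h_0(x_l/x_j)$ has a non-zero limit by \eqref{eq:h}, while $\tilde v_j\to0$ by \eqref{eq:decay}, since $a+s>0$. So \eqref{eq:key} gives $v_l=0$.

If $\sin s\theta=0$ and $s\geq0$, then $|h_0(x_l/x_j)|\gtrsim1/x_j$, while $x_j\tilde v_j\to0$, since $a+s>1$. Again $v_l=0$.

Since $s>-1$ and $\theta<2\pi$, the only remaining case is $s\theta=-\pi$, that is $2p=-\frac12$. Then $\delta>0$ forces $H=0$, so all the $r_j$ are positive. Moreover $m=0$, $P=0$ in \eqref{eq:pf}, and $h_0>0$. Hence $\mc T>0$, and $Dz(x_j)>0$ for all $j$ by \eqref{eq:res}. As $\sk$ is positive definite, $0=\sum_{j,l}G_{jl}v_jv_l\geq\sum_jDz(x_j)v_j^2$, and $v=0$.
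\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) \textit{Necessity.} For $\alpha>1$ this is Proposition \ref{prop:alpha>1}. For $\alpha<1$ it follows from Propositions \ref{prop:IBA} and \ref{prop:nec}. For $\alpha=1$ it follows from Proposition \ref{prop:IBA} and the identity $x_0=\delta$.

(2) \textit{Existence and uniqueness for the IBA equation.} Assume $\delta>0$. For $\lambda\in[0,1]$ let $\alpha_\lambda=1+\lambda(\alpha-1)$, and choose $p_\lambda$ so that $\delta$ is constant along the path. Let $\Sigma\subset[0,1]\times\mc O$ be the set of pairs $(\lambda,w)$ such that $w$ solves the IBA equation with parameters $(\alpha_\lambda,p_\lambda)$.

By Proposition \ref{prop:compact}, $\Sigma$ is compact. By Lemma \ref{lem:Phi}(4) the gaps $w_{j+1}-w_j$ of a solution are bounded below, so all sequences close to it are increasing. By Theorem \ref{thm:nondeg}, Lemma \ref{lem:Phi}(1) and the implicit function theorem, the projection $\Sigma\to[0,1]$ is then a local homeomorphism. Its fibres are therefore finite and all have the same cardinality.

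The fibre over $\lambda=0$ is the single point $w_j=I_j+2p_0$, which lies in $\mc O$ because $w_0=\delta>0$. So the IBA equation has exactly one solution at $\lambda=1$.

(3) \textit{Conclusion.} By Proposition \ref{prop:IBA}, this solution gives a purely real and normalised solution of the BAE of type $[\nu]$. It is the only one, by Proposition \ref{prop:IBA}(2) if $\alpha\leq1$ and by Proposition \ref{prop:alpha>1} if $\alpha>1$. The expansion \eqref{eq:asym} is Lemma \ref{lem:Phi}(4).
\end{proof}

\section{On the ODE/IM correspondence}\label{sec:odeim}
The level $N$ subspace of the Quantum KdV model has one state for each partition of $N$. Following \cite{BLZ04}, the corresponding functions $Q$ are expected to be purely real when $2p\geq N+\frac12$, see \cite[Section 6.1]{CM}. On the side of the BAE, Theorem \ref{thm:main} gives the exact count for every $p$.

\begin{corollary}
Let $\alpha>0$ and $p\in\R$. The number of purely real and normalised solutions whose type is a partition of $N$ equals the number of partitions of $N$ with fewer than $2p+\frac1{1+\alpha}$ parts. In particular, all the partitions of $N$ occur if and only if $2p>N-\frac1{1+\alpha}$.
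\end{corollary}

\begin{remark}
In \cite{BLZ04} the momentum is related to the angular momentum $\ell$ of the monster potentials by $2p=\frac{2\ell+1}{2\alpha+2}$. Condition \eqref{eq:threshold} then reads $\ell>(1+\alpha)H-\frac32$. For the empty partition this is the familiar range $\ell>-\frac32$ in which the radial anharmonic oscillator has positive spectrum. Our proofs concern the BAE only. We have not identified their solutions with spectral determinants, nor with eigenvalues of the $Q$-operator.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Avila} A. Avila, \emph{Convergence of an exact quantization scheme}, Comm. Math. Phys. \textbf{249} (2004), 305--318.
\bibitem{BKKL} V. Bazhanov, G. Kotousov, S. Koval, S. Lukyanov, \emph{Some algebraic aspects of the inhomogeneous six-vertex model}, SIGMA \textbf{17} (2021), 025.
\bibitem{BLZ2} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, \emph{Integrable structure of conformal field theory II. Q-operator and DDV equation}, Comm. Math. Phys. \textbf{190} (1997), 247--278.
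\bibitem{BLZ04} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, \emph{Higher-level eigenvalues of Q-operators and Schr\"odinger equation}, Adv. Theor. Math. Phys. \textbf{7} (2003), 711--725.
\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.
\bibitem{CM} R. Conti, D. Masoero, \emph{On solutions of the Bethe Ansatz for the Quantum KdV model}, Comm. Math. Phys. \textbf{402} (2023), 335--390; arXiv:2112.14625.
\bibitem{DDV} C. Destri, H. de Vega, \emph{Non linear integral equation and excited-states scaling functions in the sine-Gordon model}, Nucl. Phys. B \textbf{504} (1997), 621--664.
\bibitem{KMT} N. Kitanine, J.-M. Maillet, V. Terras, \emph{Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain}, Nucl. Phys. B \textbf{554} (1999), 647--678.
\bibitem{Kor} V. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.
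\bibitem{Koz} K. Kozlowski, \emph{On condensation properties of Bethe roots associated with the XXZ chain}, Comm. Math. Phys. \textbf{357} (2018), 1009--1069.
\bibitem{MMR} D. Masoero, E. Mukhin, A. Raimondo, \emph{$Q$-functions for lambda opers}, arXiv:2312.08842.
\bibitem{MR} D. Masoero, G. Ruzza, \emph{ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV}, arXiv:2605.24563.
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Reality property of discrete Wronski map with imaginary step}, Lett. Math. Phys. \textbf{100} (2012), 151--160.
\bibitem{PS} G. Pronko, Yu. Stroganov, \emph{Bethe equations `on the wrong side of the equator'}, J. Phys. A \textbf{32} (1999), 2333--2340.
\bibitem{YY} C. N. Yang, C. P. Yang, \emph{One-dimensional chain of anisotropic spin-spin interactions, I and II}, Phys. Rev. \textbf{150} (1966), 321--327 and 327--339.
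\end{thebibliography}

\end{document}
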